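# A contrast-robust error estimator for arbitrary interface problems, and the sharp limits of local estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an a posteriori estimator for diffusion problems with an arbitrary piecewise constant coefficient in two and three dimensions. It is reliable and efficient in the energy norm, with constants independent of the coefficient, for every piecewise polynomial approximation. It requires one resistor-network solve with one unknown per element, and can be evaluated in nearly linear time. A nonlocal step is necessary. In particular, contrary to a theorem of Cai, He and Zhang, the residual estimator is not robust for Crouzeix–Raviart or discontinuous Galerkin elements. For these methods and for conforming elements, we determine the exact power of the contrast that the best local estimator loses.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. Let $\mathcal T$ be a conforming, shape-regular simplicial mesh with $N$ elements. Let $\alpha$ take a constant value $\alpha_K>0$ on each element $K$, and put $\kappa=\max\alpha/\min\alpha$. For $f\in L^2(\Omega)$, let $u\in H_0^1(\Omega)$ solve
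$$-\nabla\cdot(\alpha\nabla u)=f .$$
An estimator is *robust* if, up to data oscillation, it bounds the energy error from above (reliability) and from below (efficiency) with constants independent of $\alpha$.

### Previous results

- If $\alpha$ is quasi-monotone, residual estimators are robust. This is due to Bernardi and Verfürth [1] and Petzoldt [12] for conforming elements, and to Cai, Ye and Zhang [5] for discontinuous Galerkin (DG) elements.
- For arbitrary $\alpha$, Vohralík [14] obtained robust bounds in a dual norm instead of the energy norm. Cai, He and Zhang [4] gave a modified Crouzeix–Raviart (CR) estimator that is uniformly reliable, but its efficiency bound needs quasi-monotonicity.
- Cai, He and Zhang [2, Theorems 5.1 and 5.3], [3] state that the unmodified residual estimator is robust for CR and DG elements, for arbitrary $\alpha$.
- Li [11] proved that, for conforming linear elements in two dimensions, every locally computable estimator has $C_{\rm rel}C_{\rm eff}\ge c\,\kappa^{1/4}$. He cites [3] as the positive result for CR and DG elements.

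### What is new

1. Theorem 1 gives a robust energy-norm estimator with no assumption on $\alpha$. It applies to every piecewise polynomial, so it covers conforming, CR and DG solutions, including inexact ones. To my knowledge it is the first such estimator with a valid proof.
2. The robust reliability claimed in [2, 3] is false, already for the $2\times2$ checkerboard (Theorem 4(a)). Theorem 3(a) is a sharp corrected statement.
3. Theorems 3 and 4 determine the best possible order of $C_{\rm rel}C_{\rm eff}$ among all local estimators:

| Method | $d=2$ | $d=3$ |
|---|---|---|
| CR, DG | $\kappa^{1/4}$ | $\kappa^{1/4}$ |
| conforming | $\kappa^{1/4}$ | $\kappa^{1/2}$ |

In the last row, the lower bound for linear elements in two dimensions is Li's, and the upper bound $\kappa^{1/2}$ is classical. The other bounds are new. In particular, Li's exponent is sharp in two dimensions and improves to $1/2$ in three.

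The physical idea is due to Dykhne [7] and Keller [10]: a corner or edge contact conducts like the geometric mean of the two conductivities. The basis in Lemma 5 follows the elder rule of persistent homology [8]. The comparison of two coefficients in Section 6.2 follows Li [11].

## 2. Statements

### 2.1 Notation

Let $D_j$ be the space of discontinuous piecewise polynomials of degree at most $j$, and let $\Pi_j$ be the $L^2$ projection onto it. Fix $k\ge1$. We write $v_K=v|_K$, and $h$ denotes the local mesh size. Constants in $\lesssim$ and $\simeq$ depend only on $k$ and shape regularity. In statements about the DG method they may also depend on its penalty parameter.

On an interior face $F=K^+\cap K^-$, with normal $n_F$ pointing out of $K^+$, put
$$[v]=v^+-v^-,\quad \alpha_F=\frac{2\alpha^+\alpha^-}{\alpha^++\alpha^-},\quad \bar\alpha_F=\frac{\alpha^++\alpha^-}2,\quad \sigma_F(v)=\frac{\alpha_F}2(\nabla v^++\nabla v^-)\cdot n_F .$$
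Note that $\min\alpha^\pm\le\alpha_F\le2\min\alpha^\pm$. On a boundary face of $K$, put $[v]=v$, $\alpha_F=\alpha_K$ and $\sigma_F(v)=\alpha_K\nabla v\cdot n_F$, with $n_F$ outward. Define
$$\|v\|_\alpha=\|\alpha^{1/2}\nabla_hv\|,\qquad J(v,w)=\sum_F\frac{\alpha_F}{h_F}([v],[w])_F,\qquad |v|_J^2=J(v,v).$$

For $u_h\in D_k$, let $j_F=[\alpha\nabla u_h\cdot n_F]$ and
$$\eta_{\rm res}^2=\sum_K\frac{h_K^2}{\alpha_K}\|\Pi_{k-1}f+\nabla\cdot(\alpha\nabla u_h)\|_K^2+\sum_{F\not\subset\partial\Omega}\frac{h_F}{\bar\alpha_F}\|j_F\|_F^2,$$
$$\eta_0^2=\eta_{\rm res}^2+|u_h|_J^2,\qquad {\rm osc}=\|h\alpha^{-1/2}(f-\Pi_{k-1}f)\|.$$
Thus $\eta_0$ is the estimator of [2]. For piecewise $H^1$ functions $v$, define the residual
$$R(v)=(f,v)-(\alpha\nabla_hu_h,\nabla_hv)+\sum_F(\sigma_F(u_h),[v])_F .$$

### 2.2 The network estimator

A *hinge* $E$ is a mesh vertex if $d=2$ and a mesh edge if $d=3$. For $d=2$, $\int_E$ means evaluation at $E$.

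The *ring* of $E$ is the following graph. Its nodes are the elements containing $E$, together with an exterior node $\mathsf o$ if $E\subset\partial\Omega$. Each face containing $E$ joins the two nodes on its sides. The ring is a cycle of bounded length. We set $\alpha_{\mathsf o}=\infty$, and $v_{\mathsf o}=0$ for every function $v$.

Two distinct nodes $K,K'$ are joined by two arcs of the ring, each including its endpoints. Put
$$m(K,K')=\min(\alpha_K,\alpha_{K'}),\qquad \beta_E(K,K')=\max_{\text{arcs}}\ \min_{I\in\text{arc}}\alpha_I ,$$
and define the conductance
$$g_E(K,K')=\sqrt{m(K,K')\,\beta_E(K,K')} .$$
On $D_k$, define
$$B(v,w)=J(v,w)+\sum_E\sum_{\{K,K'\}}g_E(K,K')\int_E(v_K-v_{K'})(w_K-w_{K'}),\qquad |v|_B^2=B(v,v).$$
The inner sum runs over all pairs of distinct nodes in the ring of $E$. The form $B$ is positive definite on $D_0$. Let $p\in D_0$ solve
$$B(u_h+p,q)=R(q)\qquad\text{for all }q\in D_0, \tag{1}$$
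and set
$$\eta^2=\eta_{\rm res}^2+|u_h+p|_B^2 .$$

**Theorem 1.** *For every $\alpha$, every $f\in L^2(\Omega)$ and every $u_h\in D_k$,*
$$\|u-u_h\|_\alpha\lesssim\eta+{\rm osc},\qquad \eta\lesssim\|u-u_h\|_\alpha+{\rm osc}.$$
*Given $u_h$ and $\Pi_{k-1}f$, a randomized algorithm computes $\eta$ within a factor $2$. Its expected number of exact arithmetic operations, square roots included, is $O(N\log^CN)$ uniformly in $\alpha$.*

The quantity $\eta^2$ is a sum of nonnegative element, face and hinge indicators. The efficiency asserted here is global, and we do not track the dependence on $k$. To estimate the error in the DG norm, add the known term $|u_h|_J$.

Theorem 1 rests on the following characterization.

**Theorem 2.** *For every $\alpha$ and every $v\in D_k$,*
$$\min\{\|v-w\|_\alpha:\ w\in H_0^1(\Omega),\ \Pi_0w=\Pi_0v\}\simeq|v|_B .$$

### 2.3 Local estimators

Let
$$a_\gamma(v,w)=(\alpha\nabla_hv,\nabla_hw)-\sum_F\big((\sigma_F(v),[w])_F+(\sigma_F(w),[v])_F\big)+\gamma J(v,w).$$
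Each of the following methods seeks $u_h\in V_h$ with $a_\gamma(u_h,v)=(f,v)$ for all $v\in V_h$.

- *Conforming:* $V_h=D_k\cap H_0^1(\Omega)$.
- *CR:* $k=1$, $\gamma=0$, and $V_h=\{v\in D_1:\int_F[v]=0\text{ for all }F\}$. The $\sigma_F$ terms vanish on this space.
- *DG:* $V_h=D_k$, with $\gamma$ fixed so large that $a_\gamma(v,v)\gtrsim\|v\|_\alpha^2+|v|_J^2$. The threshold is independent of $\alpha$.

Put ${\rm err}^2=\|u-u_h\|_\alpha^2+|u_h|_J^2$. For the first two methods the jumps have mean zero, so ${\rm err}\simeq\|u-u_h\|_\alpha$. Define
$$\kappa_*=\max_E\max_{K\ne K'}\frac{m(K,K')}{\beta_E(K,K')}\in[1,\kappa].$$
The case $\kappa_*=1$ is quasi-monotonicity around every hinge.

**Theorem 3.**

*(a) For the CR and DG methods in two and three dimensions,*
$${\rm err}\lesssim\eta_{\rm res}+|u_h|_B+{\rm osc}\lesssim\eta_{\rm res}+\kappa_*^{1/4}|u_h|_J+{\rm osc}.$$

*(b) For the conforming method, ${\rm err}\lesssim\kappa_*^{1/4}(\eta_0+{\rm osc})$ if $d=2$, and ${\rm err}\lesssim\kappa^{1/2}(\eta_0+{\rm osc})$ if $d=3$.*

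*In all cases $\eta_0\lesssim{\rm err}+{\rm osc}$.*

Let $\omega_\ell(K)$ be the patch of elements reached from $K$ by crossing at most $\ell$ faces. Following [11], an estimator $\xi=(\sum_K\xi_K^2)^{1/2}$ has *range $\ell$* if, on each mesh, $\xi_K$ depends only on the restrictions of $\alpha,f,u_h$ to $\omega_\ell(K)$. For example, $\eta_0$ has range $1$.

A *uniform mesh* of $(-1,1)^d$ is the standard Kuhn triangulation of the grid of cubes of side $1/n$.

**Theorem 4.** *Let $\Omega=(-1,1)^d$.*

*(a) Let $\alpha=\kappa$ where $x_1x_2>0$, and $\alpha=1$ elsewhere. For the CR or DG method and all large $\kappa$, there are a uniform mesh and a load $f\in D_0$ such that*
$${\rm osc}=0,\qquad \eta_0\lesssim1,\qquad \|u-u_h\|_\alpha\gtrsim\kappa^{1/4}.$$

*(b) Fix $\ell$ and one of the three methods. There are $c>0$ and $\kappa_0$, depending only on $\ell,k,\gamma$, with the following property. Let $\kappa\ge\kappa_0$ and $C_{\rm rel},C_{\rm eff}\ge1$. Suppose an estimator of range $\ell$ satisfies*
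$${\rm err}\le C_{\rm rel}(\xi+{\rm osc}),\qquad \xi\le C_{\rm eff}({\rm err}+{\rm osc})$$
*for all uniform meshes, all $\{1,\kappa\}$-valued coefficients and all $f\in D_k$. Then $C_{\rm rel}C_{\rm eff}\ge c\,\kappa^{1/4}$. For the conforming method with $d=3$, $C_{\rm rel}C_{\rm eff}\ge c\,\kappa^{1/2}$.*

**Where the proof in [2] fails.** It uses [2, Lemma 2.1]. On a fixed triangle $K$ with edge $F$, that lemma implies
$$\Big|\int_F\partial_nv\Big|\le C(\|\nabla v\|_K+\|\Delta v\|_K).$$
Take the triangle with vertices $(0,0),(1,0),(0,1)$, its horizontal edge $F$, and $v=\arctan(x_2/(x_1+\delta))$ with $\delta>0$. This function is smooth and harmonic on $K$, and
$$\Big|\int_F\partial_nv\Big|=\log(1+1/\delta),\qquad \|\nabla v\|_K^2\le\tfrac\pi2\log(1+1/\delta).$$
So the inequality fails as $\delta\to0$. Valid bounds for the flux through one face use $L^p$ norms with $p>2$; see [9].

## 3. Proof of Theorem 2

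Put $\|v\|_\#^2=\|v\|_\alpha^2+\|\alpha^{1/2}h^{-1}v\|^2$. The elementwise trace and Poincaré inequalities give
$$|v|_J\lesssim\|v\|_\#,\qquad\text{and}\qquad \|v\|_\#\lesssim\|v\|_\alpha\ \text{ if }\Pi_0v=0. \tag{2}$$

### 3.1 A one-dimensional problem on a ring

Fix a hinge $E$ and drop it from $\beta_E$ and $g_E$. Let $Y$ be the space of real vectors indexed by the nodes of its ring, with $y_{\mathsf o}=0$ if $\mathsf o$ is present. Put
$$|y|_M^2=\sum_{K\ne\mathsf o}\alpha_Ky_K^2,\qquad |y|_L^2=\sum_{F\supset E}\alpha_F[y]_F^2,\qquad |y|_E^2=\sum_{\{K,K'\}}g(K,K')(y_K-y_{K'})^2 .$$
Then
$$m(K,K')(y_K-y_{K'})^2\le2|y|_M^2,\qquad \beta(K,K')(y_K-y_{K'})^2\lesssim|y|_L^2. \tag{3}$$
The second bound follows by summing jumps along an optimal arc. Since $\beta\le g\le m$, with equality for adjacent nodes,
$$|y|_L\lesssim|y|_E\lesssim|y|_M. \tag{4}$$
For $y\in H^1_{\rm loc}([0,\infty);Y)$, let
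$$\mathcal E(y)=\int_0^\infty\big(|y'|_M^2+|y|_L^2\big)\,dt .$$

**Lemma 5.** *Every such $y$ satisfies $|y(0)|_E^2\lesssim\mathcal E(y)$. Conversely, for every $c\in Y$ there is a smooth $y$ with $y(0)=c$ and $\mathcal E(y)\lesssim|c|_E^2$.*

*Proof.* Assume $\mathcal E(y)<\infty$ and fix a pair $K,K'$. By (3), $\delta=y_K-y_{K'}$ lies in $H^1(0,\infty)$, and
$$\sqrt{m\beta}\,\delta(0)^2\le2\sqrt{m\beta}\,\|\delta\|\,\|\delta'\|\le m\|\delta'\|^2+\beta\|\delta\|^2\lesssim\mathcal E(y).$$
Summing over the boundedly many pairs proves the first claim.

For the converse, set $\beta(K,K)=\infty$. Concatenating arcs shows that
$$\beta(K,K')\ge\min\{\beta(K,I),\beta(I,K')\}. \tag{5}$$
Order the nodes by increasing $\alpha$, breaking ties arbitrarily. Denote this order by $\prec$ and its largest node by $T$. For $K\ne T$, put
$$b_K=\max_{I\succ K}\beta(K,I),\qquad A_K=\{I:\beta(K,I)>b_K\}.$$
Let $K^*\succ K$ be the largest node attaining the maximum. Then $K$ is the largest node of $A_K$, and $K^*$ is the largest node $I$ with $\beta(K,I)\ge b_K$. We need two facts.

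*(i) $|1_{A_K}|_M^2\lesssim\alpha_K$ and $|1_{A_K}|_L^2\lesssim b_K$.*

The first bound holds because $K$ is the largest node of $A_K$. For the second, let a face $F$ join $I\in A_K$ to $I'\notin A_K$. Then (5) forces $\beta(I,I')\le b_K$, so $\alpha_F\le2b_K$.

*(ii) If $I\ne K,T$, then $A_I$ contains both or neither of $K$ and $K^*$.*

If $b_I<b_K=\beta(K,K^*)$, this follows from (5). Now let $b_I\ge b_K$, and suppose $A_I$ contains $K$ or $K^*$. By (5), $\beta(K,I)\ge b_K$, and then also $\beta(K,I^*)\ge b_K$. Hence $I\prec I^*\preceq K^*$, so $K^*\notin A_I$. Thus $K\in A_I$. This gives $I\succ K$ and $\beta(K,I)>b_I\ge b_K$, contradicting the definition of $b_K$.

The constant vector $\mathbf 1$ and the vectors $1_{A_K}$ form a triangular basis. So we can write
$$c=c_T\mathbf 1+\sum_{K\ne T}x_K1_{A_K},$$
and (ii) gives $x_K=c_K-c_{K^*}$. Define
$$y(t)=c_T\mathbf 1+\sum_{K\ne T}x_Ke^{-\mu_Kt}1_{A_K},\qquad \mu_K=\sqrt{b_K/\alpha_K}.$$
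If $\mathsf o$ is present, then $T=\mathsf o$ and $c_T=0$, so $y(t)\in Y$. By (i),
$$\mathcal E(y)\lesssim\sum_{K\neq T}x_K^2\Big(\alpha_K\mu_K+\frac{b_K}{\mu_K}\Big)=2\sum_{K\ne T}g(K,K^*)(c_K-c_{K^*})^2\le2|c|_E^2 .\qquad\square$$

### 3.2 Coordinates near a hinge

Let $\lambda_a$ be the continuous piecewise linear hat function of the vertex $a$. For an element $K\supset E$, let $a_0,a_1$ be its two vertices outside $E$, and let $F_i={\rm conv}(E,a_i)$. Parametrize $K$ by
$$x=(1-r)s+r\big((1-\theta)a_0+\theta a_1\big),\qquad r=e^{-t},\quad s\in E,\quad t>0,\quad 0<\theta<1 .$$
Then $r=\lambda_{a_0}+\lambda_{a_1}$ and $\theta=\lambda_{a_1}/r$. The face $F_i$ is $\{\theta=i\}$, and the coordinates $(s,t)$ on it are the same from both sides. Direct differentiation gives
$$dx\simeq h^2r^2(1-r)^{d-2}\,ds\,dt\,d\theta,\qquad |\partial_tx|+|\partial_\theta x|\lesssim hr,\qquad |\nabla t|+|\nabla\theta|\lesssim\frac1{hr}. \tag{6}$$
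Also $\int_Eds\simeq h^{d-2}$.

For $v\in D_k$ and $s\in E$, write $v_E(s)=(v_K(s))_K\in Y$. Then
$$|v|_B^2=|v|_J^2+\sum_E\int_E|v_E|_E^2\,ds .$$

### 3.3 The lower bound

Let $w\in H_0^1(\Omega)$ and $z=v-w$, with $\Pi_0z=0$. Since $[v]=[z]$, (2) gives $|v|_J\lesssim\|z\|_\alpha$.

Fix a hinge $E$. For each $K\supset E$, (6) gives
$$\int_E\int_1^\infty\!\!\int_0^1\big(|\partial_tz|^2+|\partial_\theta z|^2\big)\,d\theta\,dt\,ds\lesssim\|\nabla z\|_K^2. \tag{7}$$
Put $\bar z_K(s,t)=\int_0^1z_K\,d\theta$, and $y(s,t)=v_E(s)-\bar z(s,t)\in Y$. Then (7) controls $\partial_ty$.

Let $x$ be the point with coordinates $(s,t)$ on a face $F\supset E$. Because $[v](x)=[z](x)$,
$$[y(s,t)]_F=\big([v](s)-[v](x)\big)+\big([z](x)-[\bar z(s,t)]_F\big).$$
By polynomial inverse inequalities, the square of the first term is $\lesssim e^{-2t}h^{1-d}\|[v]\|_F^2$. For the second term, on each element $K\supset F$ we have $\alpha_F\le2\alpha_K$ and
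$$|z_K(x)-\bar z_K(s,t)|^2\le\int_0^1|\partial_\theta z_K|^2\,d\theta .$$
Together with (7), these bounds give
$$\int_E\int_1^\infty\big(|\partial_ty|_M^2+|y|_L^2\big)\,dt\,ds\lesssim S_E:=\sum_{K\supset E}\alpha_K\|\nabla z\|_K^2+\sum_{F\supset E}\frac{\alpha_F}{h_F}\|[v]\|_F^2 .$$
Apply Lemma 5 to $y(s,1+\cdot)$ for almost every $s$. It yields $\int_E|y(s,1)|_E^2\,ds\lesssim S_E$.

Next, the trace inequality on the interval $1<t<2$, (6) and the Poincaré inequality give
$$\int_E\bar z_K(s,1)^2\,ds\lesssim h^{-2}\|z\|_K^2+\|\nabla z\|_K^2\lesssim\|\nabla z\|_K^2 .$$
By (4), $\int_E|\bar z(s,1)|_E^2\,ds\lesssim S_E$. Since $v_E(s)=y(s,1)+\bar z(s,1)$, we obtain $\int_E|v_E|_E^2\,ds\lesssim S_E$. Summing over $E$ proves $|v|_B\lesssim\|v-w\|_\alpha$.

### 3.4 The upper bound

It suffices to find $w\in H_0^1(\Omega)$ with
$$\|v-w\|_\#\lesssim|v|_B. \tag{8}$$
Indeed, on each element we can then add to $w$ the element bubble with mean $\Pi_0(v-w)$. This enforces $\Pi_0w=\Pi_0v$ and preserves (8).

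For each face $F$, let $K_F$ be an adjacent node with the larger coefficient. On boundary faces, $K_F=\mathsf o$. Write $y_F=y_{K_F}$. For every element $K\supset F$,
$$\alpha_K(y_K-y_F)^2\le\alpha_F[y]_F^2. \tag{9}$$

**Decomposition.** Expand $v_K=\sum_{|\nu|=k}c_{K,\nu}\lambda^\nu$, where $\lambda^\nu=\prod_a\lambda_a^{\nu_a}$ and $\nu$ is supported on the vertices of $K$. Collecting the terms with the same $\nu$ splits $v$ into pieces. The support of $\nu$ spans a simplex of the mesh, and the piece lives on the elements containing that simplex. These patches have bounded overlap, so we may treat the pieces separately.

If $\nu$ spans an element, the piece is already in $H_0^1(\Omega)$.

If $\nu$ spans a face $F$, approximate the piece by $c_{K_F,\nu}\lambda^\nu\in H_0^1(\Omega)$, where $c_{\mathsf o,\nu}=0$. By (9) and norm equivalence for polynomials on $F$, the squared $\#$-norm of the error is
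$$\lesssim h^{d-2}\alpha_F[c_{\cdot,\nu}]_F^2\lesssim\alpha_Fh_F^{-1}\|[v]\|_F^2 .$$

If $\nu$ spans a hinge $E$, put $\varphi=\lambda^\nu$.

The only remaining case is $d=3$ and $\lambda^\nu=\lambda_a^k$. Split such a piece further, using
$$\lambda_a^k=\sum_{E=[a,b]}\frac{\lambda_a^k\lambda_b}{1-\lambda_a},$$
where the sum runs over the edges at $a$. Let $\varphi$ be the summand belonging to $E$.

Each piece from the last two cases equals $c_K\varphi$ on the elements $K\supset E$ and vanishes elsewhere. Here $c=(c_{K,\nu})_K\in Y$, and $\nu$ is supported in $E$. Norm equivalence for the polynomials $v_K-v_{K'}$ on $E$ gives
$$h^{d-2}|c|_E^2\lesssim\int_E|v_E|_E^2\,ds. \tag{10}$$
The multiplier satisfies $0\le\varphi\le1$. Away from mesh vertices it is continuous, and it vanishes on all faces not containing $E$. Moreover,
$$\int_K(h^{-2}+|\nabla\varphi|^2)(1+t)\,dx\lesssim h^{d-2}. \tag{11}$$
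To see this, note that $t=-\log r$ lies in every $L^p$, $p<\infty$, on the reference simplex. For polynomial $\varphi$ we have $|\nabla\varphi|\lesssim h^{-1}$. For rational $\varphi$ we have $|\nabla\varphi|\lesssim h^{-1}(1-\lambda_a)^{-1}$, and $(1-\lambda_a)^{-1}\in L^{5/2}$ on the reference tetrahedron. Hölder's inequality gives (11).

**Lifting a hinge piece.** Take $y$ from Lemma 5 with $y(0)=c$. On each $K\supset E$, define
$$W=(1-\theta)\,y_{F_0}(t)+\theta\,y_{F_1}(t).$$
This function is continuous across interior faces containing $E$ and vanishes on boundary faces containing $E$. Put
$$Z=c_K-W=(c_K-y_K)+(1-\theta)(y_K-y_{F_0})+\theta(y_K-y_{F_1}).$$
By (9) and (4),
$$\alpha_K\big(|\partial_tZ|^2+|\partial_\theta Z|^2\big)\lesssim|y'|_M^2+|y|_L^2 .$$
Since $Z$ does not depend on $s$, (6) gives
$$\alpha_K\|\nabla Z\|_K^2\lesssim h^{d-2}\mathcal E(y)\lesssim h^{d-2}|c|_E^2 .$$
The Cauchy–Schwarz inequality gives $|c-y(t)|_M^2\le t\,\mathcal E(y)$. Hence, again by (9) and (4),
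$$\alpha_KZ^2\lesssim|c-y(t)|_M^2+|y(t)|_L^2\lesssim|c-y(t)|_M^2+|c|_L^2\lesssim(1+t)|c|_E^2 .$$
With (11), we conclude that $\|\varphi Z\|_\#^2\lesssim h^{d-2}|c|_E^2$.

In particular, $\varphi W=\varphi c_K-\varphi Z$ lies in $H^1(K)$. Extended by zero, it has matching traces on all interior faces and zero trace on $\partial\Omega$. So $\varphi W\in H_0^1(\Omega)$, and it approximates the piece with error $\varphi Z$.

Summing the approximations of all pieces and using (10) proves (8), and hence Theorem 2. $\square$

## 4. Proof of Theorem 1

### 4.1 Residual estimates

On interior faces, let $\langle v\rangle=(\alpha^+v^++\alpha^-v^-)/(\alpha^++\alpha^-)$. Then
$$[(\alpha\nabla u_h\cdot n_F)\,v]=\sigma_F(u_h)[v]+j_F\langle v\rangle .$$
Integration by parts therefore gives
$$R(v)=\sum_K\big(f+\nabla\cdot(\alpha\nabla u_h),v\big)_K-\sum_{F\not\subset\partial\Omega}(j_F,\langle v\rangle)_F .$$
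Since $\bar\alpha_F\langle v\rangle^2\le\alpha^+(v^+)^2+\alpha^-(v^-)^2$, the trace inequality implies
$$|R(v)|\lesssim(\eta_{\rm res}+{\rm osc})\,\|v\|_\#. \tag{12}$$

Let $\|R\|_*=\sup\{R(w):w\in H_0^1(\Omega),\ \|w\|_\alpha\le1\}$. The standard bubble argument [1] gives
$$\eta_{\rm res}\lesssim\|R\|_*+{\rm osc}. \tag{13}$$
We recall it to show that it uses neither Galerkin orthogonality nor quasi-monotonicity. First test $R$ with the sum of the polynomial element residuals, each multiplied by $h_K^2/\alpha_K$ and by the element bubble. Then test with the sum of polynomial extensions of the $j_F$, each multiplied by $h_F/\bar\alpha_F$ and by the face bubble. By scaling and $\alpha^\pm\le2\bar\alpha_F$, the $\#$-norm of each test function is bounded by a constant times the corresponding part of $\eta_{\rm res}$. The first test bounds the element part, and the second then bounds the face part.

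### 4.2 The two-sided bound

Let $w_0\in H_0^1(\Omega)$ minimize $\|u_h-w\|_\alpha$, and call the minimum ${\rm dist}$. For $w\in H^1_0(\Omega)$ we have $R(w)=(\alpha\nabla(u-w_0),\nabla w)$. Orthogonality gives the well-known splitting (cf. [6])
$$\|u-u_h\|_\alpha^2=\|R\|_*^2+{\rm dist}^2. \tag{14}$$

The network has the same structure. Put
$$\rho=\sup\{R(q):q\in D_0,\ |q|_B\le1\}.$$
Write $p=p_0+p_1$, where $p_0$ minimizes $|u_h+q|_B$ over $D_0$ and $p_1$ is the $B$-Riesz representative of $R$ in $D_0$. Since $B(u_h+p_0,p_1)=0$,
$$|u_h+p|_B^2=\rho^2+\min_{q\in D_0}|u_h+q|_B^2. \tag{15}$$
We compare (14) and (15) term by term.

Adding $q\in D_0$ does not change broken gradients. Also, each $w\in H_0^1(\Omega)$ satisfies $\Pi_0w=\Pi_0(u_h+q)$ for exactly one $q\in D_0$. Applying Theorem 2 to $u_h+q$ and minimizing over $q$ gives
$${\rm dist}\simeq\min_{q\in D_0}|u_h+q|_B. \tag{16}$$

Let $w\in H_0^1(\Omega)$ and $q=\Pi_0w$. By (12) and (2),
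$$|R(w)-R(q)|\lesssim(\eta_{\rm res}+{\rm osc})\|w\|_\alpha .$$
Theorem 2 with $v=q$ shows that $|q|_B\lesssim\|w\|_\alpha$. It also shows that every $q\in D_0$ equals $\Pi_0w$ for some $w\in H^1_0(\Omega)$ with $\|w\|_\alpha\lesssim|q|_B$. Therefore
$$\|R\|_*\lesssim\rho+\eta_{\rm res}+{\rm osc},\qquad \rho\lesssim\|R\|_*+\eta_{\rm res}+{\rm osc}. \tag{17}$$
Both inequalities of Theorem 1 follow from (13)–(17).

### 4.3 Cost

Each term of $|u_h+q|_B^2$ depends on $q\in D_0$ only through one difference $q_K-q_{K'}$. Completing squares gives
$$|u_h+q|_B^2=C_0+\sum_eG_e\,d_e(q)^2,\qquad d_e(q)=q_K-q_{K'}+d_e(0),$$
with $C_0\ge0$ and $G_e>0$. Here $e=(K,K')$ runs over the $O(N)$ edges of a connected multigraph on $\mathcal T\cup\{\mathsf o\}$. So the matrix of (1) is symmetric, positive definite and diagonally dominant. It is assembled in $O(N)$ operations.

We use the theorem of Spielman and Teng [13]. A symmetric diagonally dominant system of size $N$ with $O(N)$ nonzero entries can be solved to relative accuracy $\varepsilon$, in the norm induced by its matrix, in expected time $O(N\log^CN\log(1/\varepsilon))$.

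To choose $\varepsilon$ independently of $\alpha$, we need a good starting vector. Compute a maximum-weight spanning tree, and choose $q_0\in D_0$ with $d_e(q_0)=0$ on all tree edges. The signed sum of $d_e(q)$ around a cycle does not depend on $q$. So for a non-tree edge $e$, $d_e(q_0)$ is the signed sum of the $d_{e'}(p)$ over its fundamental cycle. This cycle has at most $N+1$ edges, all of weight at least $G_e$. Hence
$$G_e\,d_e(q_0)^2\le(N+1)\,|u_h+p|_B^2 .$$
Summing gives $|u_h+q_0|_B\lesssim N|u_h+p|_B$, and so $|p-q_0|_B\lesssim N|u_h+p|_B$.

Now solve for $p-q_0$ with $\varepsilon=c/N$, where $c$ is a small constant. The result gives $\tilde p$ with $|\tilde p-p|_B\le\frac12|u_h+p|_B$. Replacing $p$ by $\tilde p$ changes $\eta$ by at most a factor $2$. $\square$

## 5. Proof of Theorem 3

The efficiency of $\eta_0$ follows from (13) and (14). By (14), (16) and (17),
$${\rm err}\lesssim\eta_{\rm res}+{\rm osc}+\rho+|u_h|_B .$$

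**(a)** For DG, testing the method with $q\in D_0$ gives $R(q)=\gamma J(u_h,q)$. Hence $\rho\le\gamma|u_h|_J$.

For CR and $q\in D_0$, let $v\in V_h$ have mean $q_{K_F}$ on each face $F$. Then $R(v)=0$, and (9) gives $\|q-v\|_\#\lesssim|q|_J$. By (12), $\rho\lesssim\eta_{\rm res}+{\rm osc}$.

So for both methods, using (17),
$$\rho+\|R\|_*\lesssim\eta_0+{\rm osc}. \tag{18}$$
This proves the first inequality.

For the second, $g_E\le\kappa_*^{1/2}\beta_E$, so (3) gives $|y|_E^2\lesssim\kappa_*^{1/2}|y|_L^2$. The inverse inequality $\int_E[u_h]_F^2\lesssim h_F^{-1}\|[u_h]\|_F^2$ then gives $|u_h|_B\lesssim\kappa_*^{1/4}|u_h|_J$.

**(b)** Here $|u_h|_B=0$. Let $d=2$ and $q\in D_0$. At each vertex $E$, let $T_E$ be a node of its ring with the largest coefficient. Let $v$ be continuous and piecewise linear with $v(E)=q_{T_E}$. Then $v\in H_0^1(\Omega)$, so $R(v)=0$. For $K\ne T_E$ we have $\alpha_K=m(K,T_E)\le\kappa_*^{1/2}g_E(K,T_E)$. Thus
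$$\|q-v\|_\#^2\lesssim\sum_E\sum_{K\supset E}\alpha_K(q_K-q_{T_E})^2\le\kappa_*^{1/2}|q|_B^2 .$$
By (12), $\rho\lesssim\kappa_*^{1/4}(\eta_{\rm res}+{\rm osc})$, which proves the claim for $d=2$.

For $d=3$, the usual Clément interpolant $Iw$ of $w\in H^1_0(\Omega)$ satisfies $\|w-Iw\|_\#\lesssim\kappa^{1/2}\|w\|_\alpha$. Apply (12) to $R(w)=R(w-Iw)$. $\square$

## 6. Proof of Theorem 4

### 6.1 The checkerboard: part (a)

Take the uniform mesh with $n=\lceil\sqrt\kappa\,\rceil$ and $h=1/n$, so that $\kappa h^2\simeq1$. Let $(r,\vartheta)$ now denote polar coordinates in the $(x_1,x_2)$-plane. Within $\Omega$, put
$$\Gamma=\{r=0\},\qquad Q_+=\{x_1,x_2>0\},\qquad Q_-=\{x_1,x_2<0\}.$$

**The discrete solution.** Fix a smooth function $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Fix a smooth $2\pi$-periodic function $\Theta$ equal to $1$ on $[0,\frac\pi2]$ and supported, modulo $2\pi$, in $(-\frac\pi4,\frac{3\pi}4)$. Let $\psi=1$ if $d=2$, and $\psi=\chi(|x_3|)$ if $d=3$. Define
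$$U=\chi(r)\,\Theta(\vartheta)\,\psi .$$
This function has the following properties.

- It is bounded, it is smooth off $\Gamma$, and $|D^2U|\lesssim r^{-2}$.
- It vanishes near $\partial\Omega$, and off $\Gamma$ it vanishes wherever $x_1+x_2\le0$.
- On $Q_+$ it equals the smooth function $\chi(r)\psi$.
- Its normal derivative vanishes on the interfaces $x_1=0$ and $x_2=0$, off $\Gamma$.

Let $u_h$ be the CR function with the same face means as $U$. Then $u_h=0$ on $Q_-$, and $|u_h|+h|\nabla_hu_h|\lesssim1$ everywhere. For an element or face $S$, put $r_S=h+\operatorname{dist}(S,\Gamma)$. Interpolation estimates give, on an element $K$,
$$|U-u_h|+h|\nabla(U-u_h)|\lesssim
\begin{cases}h^2,&\alpha_K=\kappa,\\ h^2/r_K^2,&\alpha_K=1,\ K\cap\overline\Gamma=\emptyset.\end{cases} \tag{19}$$
It follows that on every face, omitting $j_F$ on the boundary,
$$\alpha_F^{1/2}|[u_h]|+h\,\bar\alpha_F^{-1/2}|j_F|\lesssim\kappa^{1/2}h^2+h^2/r_F^2 .$$
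Indeed, compare $u_h$ with $U$ using (19). On interface faces, also use $\alpha_F\le2$, $\bar\alpha_F\ge\kappa/2$ and $\partial_nU=0$. If an adjacent element with $\alpha_K=1$ touches $\overline\Gamma$, then $r_F\simeq h$, and the bound $|u_h|+h|\nabla_hu_h|\lesssim1$ suffices for $[u_h]$ and for the fluxes from the sides where $\alpha=1$.

Squaring and summing gives
$$|u_h|_J^2+\sum_{F\not\subset\partial\Omega}\frac{h_F}{\bar\alpha_F}\|j_F\|_F^2\lesssim\sum_Fh^{d-2}\Big(\kappa h^4+\frac{h^4}{r_F^4}\Big)\lesssim\kappa h^2+\sum_{i\in\mathbb Z^2}(1+|i|)^{-4}\lesssim1. \tag{20}$$

**The load.** Define $f\in D_k$ by $(f,v)=a_\gamma(u_h,v)$ for all $v\in D_k$, with the $k$ and $\gamma$ of the chosen method. Then $u_h$ is the discrete solution. Since $u_h$ is piecewise linear, integration by parts gives
$$(f,v)=\sum_{F\not\subset\partial\Omega}(j_F,\langle v\rangle)_F-\sum_F(\sigma_F(v),[u_h])_F+\gamma J(u_h,v).$$
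By (20) and inverse inequalities, $|(f,v)|\lesssim\|\alpha^{1/2}h^{-1}v\|$ on $D_k$. Taking $v=h^2f/\alpha$ shows that
$$\|h\alpha^{-1/2}f\|\lesssim1,\qquad\text{and hence}\qquad\eta_0+{\rm osc}\lesssim1. \tag{21}$$

**The error.** Let $q\in D_0$ and $b=|u_h+q|_B$. By (20), $|q|_J\lesssim b+1$.

For each hinge $E\subset\overline\Gamma$, choose elements $K_E^\pm$ of $Q_\pm$ containing $E$. Both arcs between them pass through elements with $\alpha=1$, so
$$g_E(K_E^+,K_E^-)=\sqrt\kappa .$$
Join $K_E^\pm$ to $\partial\Omega$ by a chain of $O(n)$ face-adjacent elements of $Q_\pm$. If $d=3$, keep the chain in the horizontal layer of cubes containing $E$. The chains are then disjoint. Every face they cross, including the final boundary face, has $\alpha_F=\kappa$. The Cauchy–Schwarz inequality along the chains gives
$$\sum_{E\subset\overline\Gamma}h^{d-2}\big(q_{K_E^+}^2+q_{K_E^-}^2\big)\lesssim\frac n\kappa|q|_J^2\lesssim\kappa^{-1/2}(b^2+1).$$
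By (19), $u_h|_{K_E^+}-u_h|_{K_E^-}=\psi+O(h^2)$ on $E$. So for large $\kappa$,
$$\sqrt\kappa\lesssim\sqrt\kappa\sum_{E\subset\overline\Gamma}\int_E\big(u_h|_{K_E^+}-u_h|_{K_E^-}\big)^2\lesssim b^2+1 .$$
Since $q$ was arbitrary, (14) and (16) give, for large $\kappa$,
$$\|u-u_h\|_\alpha\gtrsim\kappa^{1/4}. \tag{22}$$

**Removing the oscillation.** By (21) and the Poincaré inequality, $|(f-\Pi_0f,v)|\lesssim\|v\|_\alpha$ for all piecewise $H^1$ functions $v$. So replacing $f$ by $\Pi_0f$ changes $u$ by $O(1)$ in $\|\cdot\|_\alpha$. By coercivity, it changes $u_h$ by $O(1)$ in $\|\cdot\|_\alpha+|\cdot|_J$. By (21) and inverse inequalities, it changes $\eta_0$ by $O(1)$. This proves (a).

### 6.2 All local estimators: part (b)

Suppose that $(\alpha,f)$ and $(\alpha',f)$ have the same discrete solution $u_h$. Suppose also that no patch $\omega_\ell(K)$ meets both $\{\alpha\ne\alpha'\}$ and $\operatorname{supp}f\cup\operatorname{supp}u_h$. Primes denote quantities for $\alpha'$.

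On each patch, either the two sets of data agree, or $f=u_h=0$. In the second case both indicators vanish, by locality and by efficiency for the zero load. Hence $\xi=\xi'$. Also ${\rm osc}={\rm osc}'$. Reliability for $\alpha$ and efficiency for $\alpha'$ now give
$${\rm err}+{\rm osc}\le3\,C_{\rm rel}C_{\rm eff}\,({\rm err}'+{\rm osc}). \tag{23}$$

**CR and DG.** Take $\alpha$, $u_h$ and the original load $f\in D_k$ from Section 6.1. For a positive integer $\Lambda$, put
$$Q_-'=Q_-\cap\{x_1,x_2>-\Lambda h\}.$$
Let $\alpha'=\kappa$ on $Q_+\cup Q_-'$, and $\alpha'=1$ elsewhere.

Both $u_h$ and $f$ vanish where $x_1+x_2\le-Ch$, whereas $\alpha\ne\alpha'$ only where $x_1+x_2\le-\Lambda h$. Fix $\Lambda=\Lambda(\ell)$ so that no patch $\omega_{\ell+1}(K)$ meets both $\{\alpha\ne\alpha'\}$ and these supports. Then $a_\gamma(u_h,\cdot)$, $\eta_0$ and ${\rm osc}$ are the same for both coefficients. In particular, (23) applies. By (18) and (21), $\|R'\|_*\lesssim1$.

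It remains to bound ${\rm dist}'$. Take $\kappa$ so large that $4\Lambda h\le\frac14$, and put
$$\zeta=\chi\big(r/(8\Lambda h)\big),\qquad w=\zeta\psi+(1-\zeta)U\in H_0^1(\Omega).$$
We estimate $\|u_h-w\|_{\alpha'}^2$ region by region.

- On $Q_+$ we have $w=U$. By (19), the contribution is $\lesssim\kappa h^2\lesssim1$.
- On $Q_-'$ we have $w=\psi$ and $u_h=0$. The contribution is $\lesssim\kappa\Lambda^2h^2\lesssim\Lambda^2$.
- Where $\alpha'=1$ and $r\le4\Lambda h$, both gradients are $O(1/h)$. The contribution is $\lesssim\Lambda^2$.
- Where $\alpha'=1$ and $r>4\Lambda h$, we have $w=U$. By (19), the contribution is $\lesssim h^2\int_h^\infty r^{-3}\,dr\lesssim1$.

By (14) and (21), ${\rm err}'+{\rm osc}\lesssim\Lambda$. Now (22) and (23) give $C_{\rm rel}C_{\rm eff}\gtrsim\kappa^{1/4}/\Lambda$.

**Conforming elements.** Let $O_\pm=\pm(0,1)^d$. Put $\alpha'=\kappa$ on $O_+\cup O_-$, and $\alpha=\kappa$ on $\frac12O_+\cup\frac12O_-$. Both coefficients equal $1$ elsewhere.

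On a uniform mesh with $n$ even, choose elements $K^\pm$ of $O_\pm$ that contain the origin. Define $f\in D_k$ by
$$(f,v)=v_{K^+}(0)-v_{K^-}(0)\qquad\text{for all }v\in D_k .$$
Then $f$ is supported in $K^+\cup K^-$, and $u_h=0$ for both coefficients. Fix $n=n(\ell)$ so large that (23) applies. Constants $C_n$ below may depend on $n$ and $k$, but not on $\kappa$.

Friedrichs' inequality on $O_\pm$ gives $|(f,w)|\le C_n\kappa^{-1/2}\|w\|_{\alpha'}$ for all $w\in H_0^1(\Omega)$. Hence
$${\rm err}'+{\rm osc}\le C_n\kappa^{-1/2}.$$

For the coefficient $\alpha$, let $q=\pm1$ on $\frac12O_\pm$ and $q=0$ elsewhere. Then $R(q)=2$. Every nonzero term of $|q|_B^2$ has $\alpha_F\le2$ or $g_E=1$, except those joining the two inclusions at a common hinge. If $d=2$, those terms have $g_E=\sqrt\kappa$. If $d=3$, there are none, because the inclusions share only a vertex.

Thus $|q|_B\le C_n\kappa^{1/4}$ if $d=2$, and $|q|_B\le C_n$ if $d=3$. By (13), (14) and (17),
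$${\rm err}+{\rm osc}\gtrsim\rho\ge2/|q|_B .$$
Inserting these bounds into (23) gives $C_{\rm rel}C_{\rm eff}\ge c\,\kappa^{1/4}$ for $d=2$, and $C_{\rm rel}C_{\rm eff}\ge c\,\kappa^{1/2}$ for $d=3$. $\square$
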